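\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\dis}{\mathtt{dis}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Reduce}{\textsc{Reduce}}

\title{The Complexity of Metric DBSCAN:\\ Tight Bounds with Arbitrary Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of DBSCAN in a metric space whose inliers have constant doubling dimension $D$ and whose $z$ outliers are arbitrary. Let $\Gamma$ be the diameter of the inliers in units of the radius $\epsilon$. For constant $MinPts$, Mo, Song and Ding solved $\rho$-approximate DBSCAN in $O(n((\Gamma/\rho)^D+z))$ time, which is quadratic on widely spread data. We give a deterministic algorithm whose running time is
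\[
O\Big(n\log\min\{n,\Gamma/\rho\}+\min\{n^2,\ n\rho^{-D},\ \Gamma^D\rho^{-2D}\}+n(MinPts+z)\Big).
\]
We prove that even randomized algorithms need this many distance evaluations, for all $0<\rho<2$, $D\ge2$ and $3\le MinPts\le n/4$. If the test for core points may be approximate too, the last term becomes $z^2$, which is again optimal. We also obtain a tight bound for exact DBSCAN. It is quadratic in the worst case, contrary to a previously claimed near-linear bound. The main tool is a deterministic net construction that tolerates $z$ unknown outliers at an additive cost of $O(z^2)$.
\end{abstract}

\section{INTRODUCTION}

{\em Density-based clustering} looks for the dense regions of a data set and discards the remaining points as noise. Its best known form is \textbf{DBSCAN}~\cite{EKSX}, which has two parameters: a radius $\epsilon$ and a density threshold $m=MinPts$. Comparing all pairs of the $n$ input points solves the problem in $O(n^2)$ time. In the Euclidean plane $O(n\log n)$ time suffices~\cite{Gun}, but the known exact algorithms approach quadratic time as the dimension grows~\cite{CSX,GT15}. This led to {\em $\rho$-approximate DBSCAN}~\cite{CSX,GT15}, in which a connection of length between $\epsilon$ and $(1+\rho)\epsilon$ may be either used or ignored.

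For data without coordinates, Ding and Yang~\cite{DY} assumed that the inliers have a low doubling dimension $D$, and left the $z$ outliers unrestricted. Mo, Song and Ding~\cite{MSD} proved running time bounds in this setting. Let $\Delta$ be the diameter of the inliers. For constant $m$ and $\rho\le2$, their Theorem~3 solves $\rho$-approximate DBSCAN in time
\begin{equation}\label{eq-old}
O\Big(n\big((\tfrac{\Delta}{\rho\epsilon})^D+z\big)\Big).
\end{equation}
They also gave a three-pass streaming version, and stated near-linear bounds for exact DBSCAN. We know of no later improvement of (\ref{eq-old}) under their assumption. The bound is linear only when $\Delta/(\rho\epsilon)$ and $z$ are bounded. If the data keeps a constant density as $n$ grows, it is quadratic even without outliers.

More is known about related problems. When the whole input is doubling, hierarchical nets can be built in $O(n\log n)$ time~\cite{HM,CG,CSS}. Gottlieb and Krauthgamer~\cite{GK} extended several proximity algorithms to spaces that become doubling after a few deletions, by first computing a set of points to delete. One would expect these tools to give a bound of the form $n\,\mathrm{polylog}\,n+n\rho^{-O(D)}+nz$ for constant $m$. They do not identify the right exponent or the role of $\Delta$, and they leave open whether $nz$ is necessary. Recently, Ding et al.~\cite{DGGS} obtained $O(n\log n)$ expected work for DBSCAN under the stronger assumption that the whole input has a constant expansion rate. H\"ockendorff et al.~\cite{HHSY} found tight bounds for approximate minimum spanning trees in doubling metrics, where, in contrast to our results, the exponent of the accuracy does not depend on $D$.

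\medskip
\textbf{Our main results and the key ideas.}
Put $\Gamma=\max\{4,\Delta/\epsilon\}$ and
\begin{equation}\label{eq-F}
F=n\log\min\{n,\Gamma/\rho\}+\min\{n^2,\ n\rho^{-D},\ \Gamma^D\rho^{-2D}\}.
\end{equation}
Our algorithms are deterministic, and they are not told $D$, $\Delta$ or $z$. Our lower bounds count only distance evaluations, and they hold for randomized algorithms whenever $D\ge2$.

\textbf{(1)} The complexity of $\rho$-approximate DBSCAN is
\[
\Theta\big(F+n(m+z)\big)
\]
for all $0<\rho<2$ and $3\le m\le n/4$ (Theorems~\ref{thm-approx} and~\ref{thm-lower}). For constant $m$, this is never worse than (\ref{eq-old}). For constant $m$ and $\rho$, it is $O(n\log n+nz)$ whatever the diameter.

\textbf{(2)} The term $n(m+z)$ is the price of recognizing the core points exactly. In the {\em double-approximate} problem of Gan and Tao~\cite{GT17} that requirement is relaxed, and the complexity drops to $\Theta(F+z^2)$ (Theorems~\ref{thm-double} and~\ref{thm-lower}). So $\sqrt n$ arbitrary outliers cost nothing asymptotically.

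\textbf{(3)} If the inliers are at least $\delta$ apart, where $\delta\le\epsilon/2$, the complexity of exact DBSCAN is
\[
\Theta\big(n\log n+z^2+n\min\{n,(\epsilon/\delta)^D\}\big)
\]
(Theorems~\ref{thm-exact} and~\ref{thm-lower}). Hence the bounds stated in~\cite{MSD} for the exact problem cannot hold; see Section~\ref{sec-compare}. In (2) and (3), the upper bounds hold for every $m$, and the lower bounds hold already for $m=3$.

We also show that the three passes of the streaming algorithm in~\cite{MSD} cannot be reduced to two if points are labeled as they are read (Proposition~\ref{prop-stream}).

All the algorithms rest on a net construction that takes $O(n\log k+z^2)$ time, where $k$ is the packing number of the inliers at the scale of the net. It never identifies the outliers. Instead, every excess step is charged to an outlier or to a pair of outliers.

\subsection{Preliminaries}

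\textbf{Notations.} The input is a metric space $(X,\dis)$ with $n$ points, and $\B(p,r)$ is the closed ball of radius $r$ around $p$. We use a real RAM on which one evaluation of $\dis$ takes one step. If an evaluation takes time $t_{\dis}$, multiply our running times by $t_{\dis}$. The symbols $O$, $\Omega$ and $\Theta$ hide factors $2^{O(D)}$. Logarithms are binary, and in running times they are taken to be at least $1$.

\subsubsection{Overview for DBSCAN}

A point $p$ is a \textbf{core point} if $|\B(p,\epsilon)|\ge m$. A non-core point is a \textbf{border point} if it is within $\epsilon$ of a core point, and an \textbf{outlier} otherwise. Core points and border points are the \textbf{inliers}. We say that $p$ is {\em $r$-reachable} from a core point $q$ if there is a chain from $q$ to $p$ with steps of length at most $r$, in which every point except possibly $p$ is a core point.

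\begin{definition}[$\rho$-approximate DBSCAN~\cite{GT15}]\label{def-approx}
A cluster is a nonempty set $C\subseteq X$ with two properties. \textbf{Maximality:} $C$ contains every point that is $\epsilon$-reachable from one of its core points. \textbf{Connectivity:} any two points of $C$ are $(1+\rho)\epsilon$-reachable from a common core point of $C$. A solution is a family of clusters such that each core point lies in exactly one of them. Exact DBSCAN is the case $\rho=0$.
\end{definition}

The second relaxation is due to Gan and Tao~\cite{GT17}. We state it in terms of a graph.

\begin{definition}[$\rho$-double-approximate DBSCAN]\label{def-double}
Choose a set $K$ that contains every core point and no point $p$ with $|\B(p,(1+\rho)\epsilon)|<m$. Choose a graph on $X$ that contains every pair at distance at most $\epsilon$ and no pair at distance more than $(1+\rho)\epsilon$. Each component of the subgraph induced by $K$, together with its neighbors, is a cluster. Any family of clusters obtained in this way is a solution.
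\end{definition}

An algorithm gives each point a pointer to the list of the IDs of its clusters.

\subsubsection{Doubling Dimension}

A metric space has {\em doubling dimension at most $D$} if each of its balls can be covered by $2^D$ of its balls of half the radius. As in~\cite{MSD}, $D$ is a positive integer.

\begin{assumption}\label{ass}
$X$ is the disjoint union of a set $Y$ of doubling dimension at most $D$ and an arbitrary set $Z$ of size $z$.
\end{assumption}

We call the points of $Y$ {\em regular} and those of $Z$ {\em exceptional}, and write $z(P)=|P\cap Z|$. From now on, $\Delta$ and $\delta$ are the largest and smallest pairwise distances in $Y$. The assumption of~\cite{DY,MSD} is the special case in which $Z$ is the set of DBSCAN outliers. Our upper bounds hold for every choice of $Z$, and our lower bounds hold in the special case.

\begin{lemma}\label{lem-pack}
For $x\in X$ and $R\ge r>0$, the set $Y\cap\B(x,R)$ can be partitioned into at most $(8R/r)^D$ sets of diameter at most $r$.
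\end{lemma}
\begin{proof}
If the set is nonempty, it lies in $\B(y,2R)$ for some $y\in Y$. Halving the radius $\lceil\log(4R/r)\rceil$ times covers it by at most $(8R/r)^D$ balls of radius at most $r/2$.
\end{proof}

\textbf{Organization.} Section~\ref{sec-net} constructs the nets. Sections~\ref{sec-exact} and~\ref{sec-approx} apply them to exact and approximate DBSCAN, and Section~\ref{sec-lower} proves the lower bounds.

\section{Nets with Unknown Outliers}\label{sec-net}

\begin{definition}
An {\em $(r,c)$-net} of $P\subseteq X$ is a partition of $P$ into cells $\C_e$, each with a center $e\in\C_e$, such that $\C_e\subseteq\B(e,cr)$ and the centers are pairwise more than $r$ apart. Each center $e$ comes with the list $\A_e$ of all centers within $72r$ of $e$, including $e$.
\end{definition}

\begin{theorem}\label{thm-net}
Let $k\ge2$ bound the size of every subset of $Y$ with pairwise distances more than $r$. Given only $P\subseteq X$ and $r$, a deterministic algorithm computes an $(r,3)$-net of $P$ in $O(n\log k+z^2)$ time.
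\end{theorem}

\textbf{Our main idea.} We first cut the input along empty shells into groups of polynomially bounded diameter, and then refine each group level by level. Both steps follow Har-Peled and Mendel~\cite{HM} in outline. The work lies in making them deterministic and in bounding the effect of $Z$ by $z^2$. Until the end of the section we assume that $D$ is known.

\subsection{Splitting the Input}

Put $\alpha=2^{-12D}$, $g=2\cdot4^{D+1}$, $b_0=16\cdot24^Dg/\alpha$ and $s_0=b_0^3$. Let $P\subseteq X$ have $s\ge s_0$ points. For $c\in P$, let $R(c)$ be the least radius with $|P\cap\B(c,R(c))|\ge\alpha s$. Call $c$ a {\em separator} if $|P\cap\B(c,2R(c))|\le s/2$. Linear-time selection tests this in $O(s)$ time.

In~\cite{HM} a separator is found by random sampling. We replace the sample by a summary in the merge-and-reduce style~\cite{Mat}. The last stage of our search adapts Narayanan's block method for finding a dense ball in a general metric~\cite{Nar}.

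\begin{algorithm}[ht]
\caption{$\Reduce(S,b,h)$}
Cut $S$ into $\lceil|S|/b\rceil$ blocks of size at most $b$.

\For{each block, while at least $h$ of its points remain}{
Choose the remaining point whose $h$-th nearest remaining point in the block is closest, counting each point as its own nearest point.

Output the chosen point and delete its $h$ nearest remaining points in the block.
}
\end{algorithm}

\begin{lemma}\label{lem-reduce}
$\Reduce(S,b,h)$ outputs at most $|S|/h$ points in $O(|S|+|S|b^2/h)$ time. If $W\subseteq S\cap\B(q,R)$ is a union of $M$ sets of diameter at most $\eta$, then at least $|W|/h-M\lceil|S|/b\rceil$ output points lie in $\B(q,R+\eta)$.
\end{lemma}
\begin{proof}
There are at most $|S|/h$ steps, each taking $O(b^2)$ time. Call a step {\em tight} if the points it deletes are within $\eta$ of the point it outputs. As long as one of the $M$ sets has $h$ remaining points in a block, that block has another step, and the step is tight. So in each block all but at most $Mh$ points of $W$ are deleted in tight steps. A tight step deletes at most $h$ points of $W$, and if it deletes any, its output lies in $\B(q,R+\eta)$.
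\end{proof}

\begin{lemma}\label{lem-sep}
In $O(s+z(P)^{3/2})$ time we can either find a separator of $P$ or report failure. Failure occurs only if $z(P)>s/4$.
\end{lemma}
\begin{proof}
Let $q\in P$ minimize $R(q)$, and put $R^*=R(q)$. This is positive because $\alpha s>1$.

Suppose that $z(P)\le s/4$. Then every $c\in P\cap\B(q,27R^*)$ is a separator. Indeed $R(c)\le28R^*$, and Lemma~\ref{lem-pack} splits $Y\cap\B(c,56R^*)$ into at most $896^D\le2^{10D}$ sets of diameter at most $R^*/2$. By the minimality of $R^*$, each has fewer than $\alpha s$ points of $P$. So $|P\cap\B(c,2R(c))|\le2^{10D}\alpha s+s/4\le s/2$. It remains to find such a point $c$.

{\em The summaries.} Put $s_j=s/g^j$ and $b_j=2^{(D+1)j}b_0$, and let $J_0$ be the largest integer with $s_{J_0}\ge s^{2/3}$. Set $S_0=P$ and $S_{j+1}=\Reduce(S_j,b_j,g)$ for $j<J_0$. Then $|S_j|\le s_j$ and $b_j\le g^jb_0\le s^{2/3}\le s_j$. Round $j$ takes $O(s_jb_j^2)=O(s2^{-j})$ time, so all rounds take $O(s)$ time.

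Let $w_j$ be the number of points of $S_j$ within $(3-2^{1-j})R^*$ of $q$, so that $w_0\ge\alpha s$. By Lemma~\ref{lem-pack}, the regular ones among them form at most $M_j=(24\cdot2^j)^D$ sets of diameter at most $2^{-j}R^*$. There are at most $2s_j/b_j$ blocks, and $M_j/b_j=\alpha2^{-j}/(16g)$. Hence Lemma~\ref{lem-reduce} gives
\[
g^{j+1}w_{j+1}\ \ge\ g^jw_j-g^jz(P)-\alpha s2^{-j-3}.
\]
Summing over $j<J$ yields $g^Jw_J\ge\frac34\alpha s-g^Jz(P)$. Therefore
\begin{equation}\label{eq-w}
w_J\ge\alpha s_J/2\qquad\text{if } z(P)\le\alpha s_J/4\text{ or } J=0.
\end{equation}

{\em The trials.} For $J\le J_0$, put $t=s_J$, $h=\lceil\sqrt t\rceil$ and $b=8h/\alpha$. We have $b\le t$ because $\sqrt t\ge b_0$. Trial $J$ computes
\[
S'=\Reduce(S_J,b,h),\qquad S''=\Reduce(S',|S'|,\lceil t/b\rceil),
\]
and tests every point of $S''$. It fails if $S'$ is empty or no separator is found. Since $|S'|\le t/h\le\sqrt t$ and $|S''|\le b/h=8/\alpha$, the trial takes $O(t^{3/2}+s)=O(t^{3/2})$ time.

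Suppose that $w_J\ge\alpha t/2=4th/b$. Lemma~\ref{lem-reduce} with $M=1$ and $\eta=6R^*$ puts at least $4t/b-\lceil t/b\rceil\ge2t/b$ points of $S'$ in $\B(q,9R^*)$. Since $2t/b>\lceil t/b\rceil$, a second application with $M=1$ and $\eta=18R^*$ puts a point of $S''$ in $\B(q,27R^*)$. By (\ref{eq-w}), trial $J$ therefore succeeds if $z(P)\le\alpha s_J/4$, and trial $0$ succeeds if $z(P)\le s/4$.

Run the trials in the order $J_0,J_0-1,\dots,0$ until one succeeds. Their time bounds grow geometrically, and the first is $O(s)$. A trial $J<J_0$ is run only if $z(P)>\alpha s_J/(4g)$, in which case it takes $O(z(P)^{3/2})$ time.
\end{proof}

\begin{lemma}\label{lem-split}
Given $w>0$, any set $P$ of $s$ points can be partitioned in $O(s\log s+z(P)^2)$ time into groups that are more than $w$ apart. Each group $G$ is marked either {\em narrow}, and has diameter at most $4sw$, or {\em small}, and has $|G|\le s_0+4z(G)$.
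\end{lemma}
\begin{proof}
We recurse, starting from $P$. Let the current set have $t$ points. If $t<s_0$ or Lemma~\ref{lem-sep} fails, output it as a small group. Otherwise let $c$ be the separator and $R=R(c)$. Fewer than $t$ points lie outside $\B(c,R)$, so one of the $t$ shells
\[
\{p: R+(i-1)w<\dis(c,p)\le R+iw\},\qquad 1\le i\le t,
\]
contains no point of the current set. We find one in $O(t)$ time by repeatedly halving the range of $i$ and keeping a half with fewer points than shells.

The points inside this shell are more than $w$ from those outside it, and there are at least $\alpha t$ of them. If $R\le tw$, output them as a narrow group and recurse on the outside. If $R>tw$, they lie in $\B(c,2R)$ and so number at most $t/2$, and we recurse on both sides.

Each recursive call has at most $(1-\alpha)t$ points, so the depth is $O(\log s)$. The sets at one depth are disjoint, so the time is $O((s+z(P)^{3/2})\log s)$. Finally, either $z(P)^{3/2}\le s$ or $\log s=O(\sqrt{z(P)})$.
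\end{proof}

\subsection{Refining a Group}

The usual refinement compares every point with all nearby centers. If $z$ of these centers are exceptional, that costs $nz$. We first thin each cell to a few {\em leaders}, and compare only the leaders.

\begin{lemma}\label{lem-refine}
Given an integer $L\ge1$ and a set $G$ of diameter at most $2^Lr$, an $(r,2)$-net of $G$ can be computed in $O(|G|L+z(G)^2)$ time.
\end{lemma}
\begin{proof}
Put $r_i=2^ir$. We build an $(r_i,2)$-net for $i=L,\dots,0$, starting with a single cell. The passage from level $i$ to level $i-1$ has two steps.

{\em Choosing leaders.} Put $\lambda=2\cdot32^D$. Scan each cell $\C_e$ while keeping a buffer of leaders, initially empty. A point within $r_{i-1}$ of a leader in the buffer follows that leader. Any other point becomes a leader, follows itself, and enters the buffer. Whenever the buffer holds $\lambda$ leaders, empty it. This takes $O(|\C_e|)$ time.

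The leaders in a full buffer lie in $\B(e,2r_i)$ and are pairwise more than $r_i/2$ apart. By Lemma~\ref{lem-pack}, at least half of them are exceptional. So $\C_e$ has at most $2z(\C_e)+\lambda$ leaders.

{\em Choosing centers.} Process the leaders one at a time. Compare a leader $p\in\C_e$ with the new centers chosen so far from the cells $\C_{e'}$ with $e'\in\A_e$. If one of them is within $r_{i-1}$ of $p$, the followers of $p$ join its cell. Otherwise $p$ is a new center, and its followers start its cell. Afterwards, repeat the scan for each new center to obtain its list.

A point within $72r_{i-1}$ of $p$ lies in an old cell whose center is within $2r_i+36r_i+2r_i$ of $e$. So these scans miss no relevant center, and the result is an $(r_{i-1},2)$-net.

{\em The time for the scans.} Let $u_i(x)$ be the number of centers of level $i$ plus the number of centers of level $i-1$ in $\B(x,76r_i)$. The scans for one leader of $\C_e$ take $O(u_i(x))$ time, for any choice of $x\in\C_e$. Charge at most two leaders to each exceptional point of $\C_e$, and the remaining at most $\lambda$ leaders to $e$.

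Fix a level. By Lemma~\ref{lem-pack}, each point of $G$ is within $76r_i$ of $O(1)$ regular centers of level $i$. So the sum of $u_i(e)$ over these centers is $O(|G|)$. Regular points are therefore charged $O(|G|L)$ in total.

Now fix an exceptional point $x$. Each $u_i(x)$ counts $O(1)$ regular centers. It counts at most two centers in $\B(x,r_i/4)$, one from each level. Any other center $o$ that it counts satisfies $r_i/4<\dis(x,o)\le76r_i$, and for a fixed $o$ this holds for $O(1)$ values of $i$. Hence $\sum_iu_i(x)=O(L+z(G))$. Exceptional points are therefore charged $O(z(G)L+z(G)^2)$ in total.
\end{proof}

\begin{lemma}\label{lem-basic}
An $(r,2)$-net of any set $P$ of $s$ points can be computed in $O(s\log s+z(P)^2)$ time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-split} with $w=72r$. Treat each narrow group by Lemma~\ref{lem-refine} with $L=O(\log s)$. For each small group $G$, build a greedy net and its lists in $O(|G|^2)=O(|G|+z(G)^2)$ time. The groups are more than $72r$ apart, so the union of their nets is a net of $P$.
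\end{proof}

To replace $\log n$ by $\log k$ we square a block size repeatedly, as in Chan's convex hull algorithm~\cite{Chan}.

\begin{proof}[Proof of Theorem~\ref{thm-net}]
Put $P_1=P$ and $\beta_j=2^{2^j}$. In round $j$, if $|P_j|\le\beta_j$, compute an $(r,2)$-net of $P_j$ and stop. Otherwise cut $P_j$ into $\lceil|P_j|/\beta_j\rceil$ blocks of size at most $\beta_j$, compute a $(2^{-j-1}r,2)$-net of each block, and let $P_{j+1}$ be the set of all their centers. Following a point through its successive centers moves it by at most $\sum_j2^{-j}r+2r\le3r$. So we obtain an $(r,3)$-net of $P$.

By Lemma~\ref{lem-basic}, round $j$ takes $O(|P_j|2^j+z\min\{z,\beta_j\})$ time. A round $j\ge2$ is reached only if $\beta_j<n^2$.

Consider the first summands. The set $Y$ is covered by $k$ balls of radius $r$. By Lemma~\ref{lem-pack}, a block in round $j$ yields at most $k_j=k2^{D(j+4)}$ regular centers. Let $j_0$ be the least $j\ge1$ with $\beta_j\ge4k_j^2$. Then $2^{j_0}=O(\log k)$, and the inequality persists for $j>j_0$. The rounds up to $j_0$ contribute $O(n\log k)$. For $j\ge j_0$ we have
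\[
|P_{j+1}|\le z+2nk_j/\beta_j\le z+n/\sqrt{\beta_j},
\]
so the later rounds contribute $O(n+z\log n)=O(n+z^2)$.

Consider the second summands. The rounds with $\beta_j\le z$ contribute $O(z^2)$. If $z>n^{1/3}$, there are only $O(1)$ other rounds. If $z\le n^{1/3}$, the other rounds contribute $O(z^2\log\log n)=O(n)$.

Finally, the algorithm returns a correct net even when it uses a wrong value of $D$, since only the time analysis uses Assumption~\ref{ass}. So we interleave the runs for the guesses $D'=1,2,\dots$, give the guess $D'$ a $2^{-D'}$ share of the steps, and return the first output. This costs a factor $2^{O(D)}$.
\end{proof}

\section{Exact Metric DBSCAN}\label{sec-exact}

\subsection{Our Algorithm under Assumption~\ref{ass}}

All our DBSCAN algorithms begin by computing an $(\epsilon/24,3)$-net of $X$, the {\em coarse net}. By Lemma~\ref{lem-pack} and Theorem~\ref{thm-net}, this takes $O(n\log\min\{n,\Gamma\}+z^2)$ time. Coarse cells have radius at most $\epsilon/8$. Two of them are {\em adjacent} if their centers are within $3\epsilon$, which is what the lists $\A_e$ record. For $S,T\subseteq X$, let $\pi(S,T)$ be the number of pairs in $S\times T$ at distance at most $4\epsilon$.

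\begin{lemma}\label{lem-list}
Given the coarse net, the pairs in $S\times T$ at distance at most $2\epsilon$ can be listed in $O(n+z^2+\pi(S,T))$ time. If every ball of radius $4\epsilon$ contains at most $h$ regular points of $S$, then
\[
\pi(S,T)\le|T|(h+z)\qquad\text{and}\qquad\pi(S,S)\le2h|S|+z^2.
\]
\end{lemma}
\begin{proof}
The first inequality is immediate. For the second, at most $2h|S|$ of the pairs contain a regular point, and at most $z^2$ do not. Applied to the coarse centers, where $h=O(1)$, it shows that there are $O(n+z^2)$ pairs of adjacent cells.

Distribute $S$ and $T$ among the cells, and evaluate all pairs of $S\times T$ in adjacent cells. Points within $2\epsilon$ of each other lie in adjacent cells, and points in adjacent cells are within $4\epsilon$ of each other.
\end{proof}

\begin{theorem}\label{thm-exact}
For every $m$, exact DBSCAN can be solved deterministically in time
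\[
O\big(n\log\min\{n,\Gamma\}+z^2+n\min\{n,(1+\epsilon/\delta)^D\}\big).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-pack}, a ball of radius $4\epsilon$ contains $O(\min\{n,(1+\epsilon/\delta)^D\})$ regular points. So Lemma~\ref{lem-list} with $S=T=X$ lists all pairs at distance at most $\epsilon$ within the stated time. A graph search on these pairs gives the clusters.
\end{proof}

\subsection{Remark on the Comparison with \cite{MSD}}\label{sec-compare}

Theorem~1 of~\cite{MSD} states that exact DBSCAN takes $O(n\log(\Delta/\delta))$ time when the whole input is doubling. Their Section~3.1 states the bound $O(n((\Delta/\epsilon)^D+z\log(\epsilon/\delta)))$ with outliers. Neither can hold. Construction (A) in Section~\ref{sec-hard}, with a single gadget, gives instances with $z=0$, $\Delta\le2\epsilon$ and $\Delta/\delta=O(n^{1/D})$ that require $\Omega(n^2)$ distance evaluations.

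The problem is their Claim~1, according to which a cover tree answers an exact nearest neighbor query in logarithmic time in a doubling metric. The guarantee of~\cite{BKL} concerns the expansion rate. Under the doubling condition alone, such a bound is available only for approximate queries~\cite{KL}. Their approximate algorithm does not use that claim.

\section{$\rho$-approximate Metric DBSCAN}\label{sec-approx}

Throughout this section $0<\rho\le2$. The time to build the coarse net is then $O(F+z^2)$.

\subsection{An Optimal Algorithm}

\textbf{Our main idea.} We keep the three steps of~\cite{MSD}, and like them we connect the core points through representatives at scale $\rho\epsilon$. However, we use two nets. The coarse net determines which pairs to examine, and a separate fine net supplies the representatives.

\begin{theorem}\label{thm-approx}
For every $m$, $\rho$-approximate DBSCAN can be solved deterministically in $O(F+n(m+z))$ time.
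\end{theorem}

\textbf{Step (1): find the core points.} Call a coarse cell $\C_e$ {\em heavy} if the cells with centers in $\B(e,3\epsilon/4)$ contain at least $m$ points in total. All points of a heavy cell are core points. Let $U$ be the union of the other cells. Use Lemma~\ref{lem-list} to list $\B(p,\epsilon)$ for every $p\in U$. This determines the remaining core points.

\begin{lemma}\label{lem-core}
Step (1) takes $O(n(m+z))$ time.
\end{lemma}
\begin{proof}
One scan of the lists finds the heavy cells in $O(n+z^2)$ time. If $p\in\C_e$, every point of $\B(p,\epsilon/2)$ lies in a cell whose center is within $3\epsilon/4$ of $e$. So $|\B(p,\epsilon/2)|<m$ for all $p\in U$, and a set of diameter at most $\epsilon/2$ contains fewer than $m$ points of $U$. By Lemma~\ref{lem-pack}, a ball of radius $4\epsilon$ contains at most $64^Dm$ regular points of $U$. Hence $\pi(U,X)=O(n(m+z))$.
\end{proof}

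\textbf{Step (2): connect the core points.} The {\em fine net} of a set $P$ is a $(\rho\epsilon/12,3)$-net of $P$. Its cells have radius at most $\rho\epsilon/4$. {\em Link} two fine centers if they are within $(1+\rho/2)\epsilon$; in particular, each is linked to itself. For $p,q\in P$, the triangle inequality gives
\begin{equation}\label{eq-link}
\dis(p,q)\le\epsilon\ \Longrightarrow\ \text{the centers of $p$ and $q$ are linked}\ \Longrightarrow\ \dis(p,q)\le(1+\rho)\epsilon.
\end{equation}
Compute the fine net of the core points and its links. For each component of the link graph, make a cluster from the union of its cells.

\begin{lemma}\label{lem-fine}
For any $P\subseteq X$, the fine net of $P$ and its links can be computed in $O(F+z^2)$ time.
\end{lemma}
\begin{proof}
Put $k=\min\{n,(\Gamma/\rho)^D\}$ and $h=\min\{n,\rho^{-D}\}$, so that $h\le k$. By Lemma~\ref{lem-pack}, a subset of $Y$ with pairwise distances more than $\rho\epsilon/12$ has $O(k)$ points, of which $O(h)$ lie in any ball of radius $4\epsilon$. So Theorem~\ref{thm-net} builds the net in $O(n\log\min\{n,\Gamma/\rho\}+z^2)$ time, and its set $S$ of centers satisfies
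\[
\pi(S,S)=O\big(h(k+z)+z^2\big)=O(hk+z^2).
\]
Here we used $hz\le h^2+z^2$. Since $hk\le\min\{n^2,n\rho^{-D},\Gamma^D\rho^{-2D}\}$, Lemma~\ref{lem-list} finds the links within the stated time.
\end{proof}

\textbf{Step (3): attach the border points.} Every non-core point $p$ lies in $U$, so $\B(p,\epsilon)$ has been listed. Add $p$ to the cluster of each core point in this list.

\begin{proof}[Proof of Theorem~\ref{thm-approx}]
Each core point lies in exactly one cluster. By the first implication in (\ref{eq-link}), core points within $\epsilon$ of each other lie in the same cluster. Together with Step (3), this proves maximality. Fine centers are core points, so by the second implication every point of a cluster is $(1+\rho)\epsilon$-reachable from each core point of that cluster. This proves connectivity. The time bound follows from Lemmas~\ref{lem-core} and~\ref{lem-fine}, since Step (3) only rereads the lists of Step (1).
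\end{proof}

\subsection{When the Core Points May Also Be Approximate}

\begin{theorem}\label{thm-double}
For every $m$, $\rho$-double-approximate DBSCAN can be solved deterministically in $O(F+z^2)$ time.
\end{theorem}
\begin{proof}
Compute the fine net of all of $X$ and its links. Call two points neighbors if their centers are linked, and let $K$ be the set of points with at least $m$ neighbors, counting the point itself. By (\ref{eq-link}), this graph and this set satisfy Definition~\ref{def-double}.

All points of a fine cell have the same neighbors. So the set $K$, its components and one list of cluster IDs per cell can be computed from the cell sizes and the link graph, in time linear in the size of that graph. Lemma~\ref{lem-fine} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec-lower}

\begin{theorem}\label{thm-lower}
Let $D\ge2$, let $n$ be sufficiently large, and let $0\le z\le n$, $0<\rho<2$ and $\Gamma\ge4$. Consider the instances with at most $n$ points and at most $z$ DBSCAN outliers, whose inliers have doubling dimension at most $D$. A randomized algorithm that is correct with probability at least $2/3$ on each of them has the following worst-case expected number of distance evaluations.
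\begin{enumerate}
\item[(a)] $\Omega(F+n(m+z))$ for $\rho$-approximate DBSCAN with $3\le m\le n/4$, even if the inliers are promised to have diameter at most $\Gamma\epsilon$.
\item[(b)] $\Omega(F+z^2)$ for $\rho$-double-approximate DBSCAN with $m=3$, under the same promise.
\item[(c)] $\Omega(n\log n+z^2+n\min\{n,(\epsilon/\delta)^D\})$ for exact DBSCAN with $m=3$, even if distinct points are promised to be at least $\delta$ apart, where $0<\delta\le\epsilon/2$.
\end{enumerate}
\end{theorem}

\textbf{Our main idea.} We hide a small change that joins two clusters. Hiding a short edge is a known way to prove lower bounds in doubling metrics, for nearest neighbors~\cite{HM} and spanning trees~\cite{ANOY,HHSY}. Logarithmic lower bounds for locating one point appear in~\cite{KL}. Here we must lose nothing in the exponent $D$, and we must also show that the core status of a few points is expensive to decide.

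\subsection{A Family of Metrics}

Let $\Sigma=\{0,\dots,2^D-1\}$. The points are divided into {\em gadgets}, and each gadget into {\em parts}. The gadgets have distinct addresses in $\Sigma^a$. The points of a part have distinct addresses, which are strings over $\Sigma$ of a common length. Each gadget has a graph $H$ on its parts. Fix $0<\eta\le\epsilon/2$, and define the distance between two distinct points as follows.
\begin{itemize}
\item In different gadgets it is $2^{a+2-\ell}\epsilon$, where $\ell$ is the length of the common prefix of the gadget addresses. This is at least $8\epsilon$.
\item In the same part it is $2^{-1-\ell}\epsilon$, where $\ell$ is the length of the common prefix of the point addresses. This is at most $\epsilon/2$.
\item In non-adjacent parts of one gadget it is $\epsilon\min\{3,\mu\}$, where $\mu$ is the distance between the parts in $H$, possibly infinite.
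\item In adjacent parts it is $\epsilon+\eta$, except for designated {\em short pairs}, whose distance is $\epsilon$.
\end{itemize}
We require each endpoint of a short pair to be at least $\eta$ away from the other points of its part.

\begin{lemma}\label{lem-metric}
This is a metric of diameter at most $2^{a+2}\epsilon$. Every subset that meets at most four parts of each gadget has doubling dimension at most $D$.
\end{lemma}
\begin{proof}
The prefix distances are ultrametrics, and a gadget has diameter at most $3\epsilon$. This settles the triangles inside one part and those that meet several gadgets. Suppose that $x,x'$ share a part and $y$ lies in another part of their gadget. Then $\dis(x,y)$ and $\dis(x',y)$ are at least $\epsilon$. They are either equal or differ by $\eta$, and in the latter case the requirement gives $\dis(x,x')\ge\eta$. Finally, consider three different parts of a gadget. A side between adjacent parts is less than $2\epsilon$, while the other two sides are at least $\epsilon$. A side between non-adjacent parts equals $\epsilon\min\{3,\mu\}$. This expression is a metric on the parts and is a lower bound on the other two sides.

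Now consider a ball of radius $2r$ in the subset. If $2r<\epsilon$, it consists of the points of one part with a given address prefix. Splitting by the next letter gives at most $2^D$ sets of diameter at most $r$. If $\epsilon\le2r<8\epsilon$, the ball lies in one gadget, so it meets at most $4\le2^D$ parts, each of diameter at most $r$. If $2r\ge8\epsilon$, each gadget has diameter at most $r$, and the ball consists of the gadgets with a given address prefix. We split by the next letter again. Each set of diameter at most $r$ is covered by a ball around any of its points.
\end{proof}

We give some points a fixed color, red or blue. An instance is a {\em yes-instance} if every solution has a cluster containing both colors, and a {\em no-instance} if no solution has one. In all three problems, a chain of core points from red to blue with steps at most $\epsilon$ makes a yes-instance. The absence of any chain from red to blue with steps at most $(1+\rho)\epsilon$ makes a no-instance, where $\rho=0$ for the exact problem. Under Definition~\ref{def-approx}, it suffices to exclude the chains whose interior points are core points.

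\begin{lemma}\label{lem-hide}
Let $I_0$ be a random no-instance and $I_1$ a random yes-instance on the same points, both among the instances on which an algorithm is correct with probability at least $2/3$. Let $T$ be its expected number of evaluations on $I_0$.
\begin{enumerate}
\item[(i)] Suppose that $I_0$ is fixed, $I_1$ is uniform among $N$ instances, and each distance of $I_0$ is changed in at most one of them. Then $T\ge N/3$.
\item[(ii)] Suppose that the points are divided into {\em anchors} and $h$ sets called {\em items}. Each anchor carries a fixed string in $\{0,1\}^L$. The points of item $i$ carry a string $u_i\in\{0,1\}^L$, and the $u_i$ are independent and uniform. In $I_0$, the distance of two points is determined by their names and the length of the common prefix of their strings. To obtain $I_1$, we pick a uniform item and change only distances between its points and other points carrying the same string. Then $T\ge h(L+1)/18$.
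\end{enumerate}
\end{lemma}
\begin{proof}
Run the algorithm on both instances with the same coins. With probability at least $1/3$ both outputs are correct, and hence different. So with probability at least $1/3$ the run on $I_0$ evaluates a changed distance. In case (i) this probability is at most $T/N$.

In case (ii), whenever two points not in a common item are compared in $I_0$, reveal their strings from left to right, up to and including the first disagreement. This determines the answer, and the unrevealed bits remain independent and uniform. Each position at which a new bit is revealed is a disagreement with conditional probability $1/2$. So an evaluation reveals at most four new bits in expectation.

Call an item {\em exposed} if one of its points has been compared with an outside point carrying the same string. All $L$ bits of an exposed item have been revealed, and one evaluation exposes at most two items. Thus the expected number $E$ of exposed items satisfies $LE\le4T$ and $E\le2T$. A changed distance is evaluated only if the chosen item is exposed. The choice is independent of the run on $I_0$, so $1/3\le E/h\le6T/(h(L+1))$.
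\end{proof}

\subsection{The Hard Instances}\label{sec-hard}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
We prove each term separately. Construction (B1) gives $\Omega(n)$ for $m=3$, and (C2) gives $\Omega(nm)$ for $m\ge4$. So in (a) and (b) we may ignore any other term when it is $O(nm)$.

Put $a_0=\lfloor\log\Gamma\rfloor-2\ge0$. Gadget addresses of length at most $a_0$ keep the diameter at most $\Gamma\epsilon$. If $\rho<1/2$, let $b\ge1$ be the largest integer with $2^{-b}>\rho$, so that $2^b\ge1/(2\rho)$. We write $\id(i)$ for a binary encoding of $i$ of fixed length. In every instance below the inliers meet at most four parts of each gadget, so Lemma~\ref{lem-metric} applies.

\medskip
\textbf{(A) The second term of $F$.} If $\rho\ge1/2$, this term is $O(n)$. Otherwise put
\[
\eta=2^{-b}\epsilon,\qquad h=\min\{2^{Db},\lfloor n/2\rfloor\},\qquad t=\min\{2^{Da_0},\lfloor n/(2h)\rfloor\}.
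\]
If $h<m$, the term is $O(nm)$, so assume that $h\ge m$. Take $t$ gadgets, each with a red part adjacent to a blue part. Each part has $h$ points with addresses in $\Sigma^b$, and these are at least $\eta$ apart. All points are core points.

The instance $I_0$ has no short pair, and it is a no-instance because $\eta>\rho\epsilon$. The instance $I_1$ has one short pair. Lemma~\ref{lem-hide}(i) gives
\[
\Omega(th^2)=\Omega(\min\{nh,\Gamma^Dh^2\})=\Omega(\min\{n^2,n\rho^{-D},\Gamma^D\rho^{-2D}\}).
\]
For (c), use $b=\lfloor\log(\epsilon/\delta)\rfloor$ and $t=\lfloor n/(2h)\rfloor$ instead. Then $h\ge4$, all distances are at least $\delta$, and we get $\Omega(n\min\{n,(\epsilon/\delta)^D\})$.

\medskip
\textbf{(B) The logarithmic terms.} These use Lemma~\ref{lem-hide}(ii), and all their points are core points. Let $i^*$ be the chosen item. Constructions (B1) and (B2) together give the first term of $F$, since $\log\min\{n,\Gamma/\rho\}\le\log\min\{n,\Gamma\}+\log\min\{n,1/\rho\}$ for $\rho<1/2$, and (B1) alone suffices for $\rho\ge1/2$.

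{\em (B1) The term $n\log\min\{n,\Gamma\}$.} We may assume that $m\le\sqrt n/4$. Put $L=\min\{a_0,\lfloor\frac12\log n\rfloor\}$. For each $u\in\{0,1\}^L$, take a gadget with address $u$ and two non-adjacent parts. One holds $m$ red anchors and the other $m$ blue anchors, all carrying $u$. There are $\lfloor n/2\rfloor$ items, each a single red point. Every point has its own fixed point address.

In $I_0$, item $i$ lies in the red part of gadget $u_i$. This is a no-instance because $3\epsilon>(1+\rho)\epsilon$. In $I_1$, item $i^*$ moves to the blue part of its gadget. The bound is $\Omega(n(L+1))=\Omega(n\log\min\{n,\Gamma\})$.

{\em (B2) The term $n\log\min\{n,1/\rho\}$, for $\rho<1/2$.} Put $\eta=2^{-b}\epsilon$ and $L=\min\{b-1,\lfloor\frac12\log n\rfloor\}$. We may assume that $2^L\ge m$. Take one gadget with two adjacent parts. The blue part has an anchor with address and string $u$ for each $u\in\{0,1\}^L$. The red part has $\lfloor n/2\rfloor$ single-point items, where item $i$ has address $u_i\,0\,\id(i)$.

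There is no short pair in $I_0$. In $I_1$, the address of item $i^*$ becomes $u_{i^*}\,1\,\id(i^*)$, and it forms a short pair with the anchor $u_{i^*}$. Both endpoints are at least $2^{-1-L}\epsilon\ge\eta$ from the rest of their parts, as required. The bound is $\Omega(n(L+1))=\Omega(n\log\min\{n,1/\rho\})$.

{\em (B3) The term $n\log n$ in (c).} Put $L=\lfloor\frac12\log n\rfloor$ and $\eta=\epsilon/2$. Every part consists of three points at mutual distance $\epsilon/2$. For each $u\in\{0,1\}^L$, a blue part of anchors carrying $u$ forms the gadget $u\,\id(0)$. For $1\le i\le n/6$, item $i$ is a red part that forms the gadget $u_i\,\id(i)$. This is $I_0$. In $I_1$, item $i^*$ moves to the gadget $u_{i^*}\,\id(0)$ and is adjacent to its blue part, with all nine pairs short. The bound is $\Omega(n\log n)$.

\medskip
\textbf{(C) The terms $nz$ and $nm$ in (a).} Take one gadget with a red part $A=\{x_1,\dots,x_N\}$ and a blue part $B=\{y_1,\dots,y_N\}$, where $N=\lfloor n/4\rfloor\ge m$. The graph $H$ consists of paths $A$--$O$--$O'$--$B$ through uncolored parts. On each path $|O|=|O'|$, and a perfect matching between $O$ and $O'$ consists of short pairs. Let $\eta$ be the smallest distance within a part.

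In both versions below, each uncolored point has exactly $m-1$ points in its $\epsilon$-ball in $I_0$. So the core points are those of $A\cup B$. Since $A$ and $B$ are $3\epsilon>(1+\rho)\epsilon$ apart, $I_0$ is a no-instance. To obtain $I_1$, pick a matched pair $(o,o')$ and an index $i<N$, and make $(x_i,o)$ and $(o',y_i)$ short. Then $o$ and $o'$ are core points, and the chain $x_i,o,o',y_i$ makes a yes-instance. Different choices change different distances, so Lemma~\ref{lem-hide}(i) applies.

{\em (C1) The term $nz$.} Use $t=\lfloor z/(4(m-2))\rfloor$ paths with $|O|=m-2$ and no further short pairs. If $t=0$, then $nz=O(nm)$. Otherwise there are $t(m-2)\ge z/8$ matched pairs, and the bound is $\Omega(nz)$. The uncolored points number at most $z/2$. They are all outliers in $I_0$, and in $I_1$ only those on the chosen path are inliers.

{\em (C2) The term $nm$, for $m\ge4$.} Use one path with $|O|=m-3$. In addition, make $(x_N,o)$ short for all $o\in O$, and $(o',y_N)$ short for all $o'\in O'$. The uncolored points are then border points of $I_0$, so there are no outliers. The bound is $\Omega((m-3)(N-1))=\Omega(nm)$.

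\medskip
\textbf{(D) The term $z^2$ in (b) and (c).} We may assume that $z\ge4$. Take one gadget with $\lfloor z/4\rfloor$ red parts and equally many blue parts. Each part is two points at distance $\eta=\epsilon/2$. In $I_0$ the graph $H$ has no edges, so the parts are $3\epsilon$ apart and all points are outliers. In $I_1$, one red part is adjacent to one blue part, with all four pairs short. These four points are core points and are the only inliers. Lemma~\ref{lem-hide}(i) gives $\Omega(z^2)$.
\end{proof}

\subsection{Streaming Data}

The streaming algorithm of~\cite{MSD} labels each point as it is read in the third pass. Its authors ask whether fewer passes suffice. With this form of output, they do not.

\begin{proposition}\label{prop-stream}
Let $m=3$ and $0<\rho<2$. Suppose that a two-pass algorithm outputs the cluster IDs of each point as it is read in the second pass, and solves $\rho$-approximate DBSCAN with probability at least $2/3$. Then it needs $\Omega(n)$ bits of memory, even if $D=2$, $z\le2$ and $\Delta\le3\epsilon$.
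\end{proposition}
\begin{proof}
In the \textsc{Index} problem, Alice holds $I\subseteq\{1,\dots,N\}$ and sends one message to Bob, who holds $j$ and must decide whether $j\in I$. Success probability $2/3$ requires $\Omega(N)$ bits~\cite{KNR}.

Fix a gadget whose parts $A$ and $B$ contain $x_1,\dots,x_N$ and $y_1,\dots,y_N$, respectively, and three extra points each. For every $i$, include a path $A$--$\{o_i\}$--$\{o_i'\}$--$B$ with short pairs $(x_i,o_i)$, $(o_i,o_i')$ and $(o_i',y_i)$. The stream consists of the six extra points, then $x_i,y_i$ for $i\in I$, and then $o_j,o_j'$. As in (C), the six extra points share a cluster if and only if $j\in I$.

Alice sends the memory after her portion of the first pass. Bob completes that pass, replays the first six points of the second pass, and reads the answer from their labels.
\end{proof}

\section{Conclusion and Future Work}

For constant doubling dimension, we have determined the complexity of exact, approximate and double-approximate metric DBSCAN up to constant factors. Some cases remain. Our lower bounds do not cover $D=1$, $m\le2$ or $\rho\ge2$, and our upper and lower bounds differ by a factor $2^{O(D)}$. We have not improved the running time of the streaming algorithm of~\cite{MSD}: our neighbor lists can take $\Theta(z^2)$ space, and it would be interesting to reach the time bound of Theorem~\ref{thm-approx} with memory linear in $z$. Finally, the constants in Lemma~\ref{lem-sep} are large, and we have not evaluated the algorithms experimentally.

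\end{document}
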